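\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{0pt}{2ex}{-0.3em}{\normalfont\bfseries}}
\makeatother
\newcommand{\defn}{\textbf{Definition.} }
\newcommand{\lem}{\textbf{Lemma.} }
\newcommand{\prop}{\textbf{Proposition.} }
\newcommand{\thm}{\textbf{Theorem.} }
\newcommand{\cor}{\textbf{Corollary.} }
\newcommand{\exm}{\textbf{Example.} }
\newcommand{\pf}{\par\smallskip\noindent\emph{Proof.} }
\newcommand{\B}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mf}{\mathbf{M}_{\mathrm f}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\HoF}{\mathcal{H}o\mathcal{F}}
\newcommand{\LF}{\mathcal{LF}}
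\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\wedgeq}{\wedge^{=}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\To}{\Rightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Htp}{Htp}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\im}{im}

\title{Transports and higher homotopies in Grothendieck fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Helfer showed that the base of a fibration with fiberwise products and equality is canonically a 2-category. We remove both hypotheses: every fibration over a category with finite products has a terminal 2-categorical extension, which agrees with Helfer's whenever the latter is defined. Keeping the hypotheses, we extend the theorem to fibrations of $\infty$-categories, where it recovers the whole Dwyer--Kan localization of a model category. We show that the two improvements cannot be combined: once the fibers are $(2,1)$-categories, neither Frobenius reciprocity nor the Beck--Chevalley condition can be omitted.
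\end{abstract}

\tableofcontents

\section{Introduction}
This paper studies the higher-dimensional structure which a Grothendieck fibration $\fC\colon\bC\to\B$ induces on its base.

In \cite{Hel}, Helfer considers \emph{$\wedgeq$-fibrations}. In these, the base and the fibers $\fC^A$ have finite products, and there are equality predicates $\Eq_A\in\fC^{A\times A}$ in the sense of Lawvere \cite{Law}, subject to Frobenius reciprocity and to stability (the Beck--Chevalley condition). He makes $\B$ into a 2-category whose 2-cells $f\To g$ are the \emph{$\fC$-homotopies} $\top\to\br{f,g}^*\Eq_A$. The products of $\B$ become 2-categorical products, and the pseudo-functor $A\mapsto\fC^A$ extends to the 2-cells. Among structures with invertible 2-cells and these two properties, his is terminal. For a model category $\M$, the fibration $\HoF(\M)$ with fibers $\mathrm{Ho}(\M/A)$ is a $\wedgeq$-fibration over the fibrant objects, and on cofibrant-fibrant objects it yields the homotopy 2-category.

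This universal property does not mention equality or fiberwise products, and it makes sense in any dimension. Let an \emph{extension} of $\fC$ be a way of adding higher cells to $\B$ which preserves the finite products and to which $A\mapsto\fC^A$ is extended (Definitions~\ref{defn:2ext} and~\ref{defn:ext}). We ask when there is a terminal extension, and prove the following.

\begin{enumerate}
\item[(A)] \emph{In dimension 2, no hypothesis on the fibration is needed.} Every ordinary fibration over a category with finite products has a terminal 2-categorical extension, with non-invertible 2-cells allowed (Theorem~\ref{thm:A}). For a $\wedgeq$-fibration it is Helfer's. Every 2-category with finite products arises in this way (Theorem~\ref{thm:real2}).
\item[(B)] \emph{With equality, there is no bound on the dimension.} Every $\wedgeq$-fibration of $\infty$-categories has a terminal extension. It is the unique extension in which the space of paths between two morphisms is the space of $\fC$-homotopies (Theorem~\ref{thm:B}). For $0\le n\le\infty$, fibers which are $(n,1)$-categories give an $(n+1,1)$-category with finite products, and all of these arise (Corollary~\ref{cor:trunc} and Theorem~\ref{thm:realn}).
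\item[(C)] \emph{The dimension in \textup{(A)} is optimal.} With $(2,1)$-categorical fibers there may be no terminal extension, even if only Frobenius reciprocity, or only stability, is removed from Helfer's axioms (Theorem~\ref{thm:C}).
\end{enumerate}

For a model category, (B) recovers the entire Dwyer--Kan localization, and (A) extends the 2-category of \cite{Hel} to the non-fibrant objects. Conversely, every $\wedgeq$-fibration over an ordinary base embeds fiberwise in one coming from a model category. We do not characterize the individual higher fibrations which have a terminal extension.

The 2-cells in (A) express Leibniz's notion of equality instead of Lawvere's: they are uniform ways of passing from $R(f)$ to $R(g)$ for all predicates $R$ with parameters. In (B), the infinitely many coherences are obtained all at once, by inverting the reflexivity morphisms in the total category and computing the result by descent. The obstruction in (C) is a Whitehead product.

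We now describe what is taken from earlier work. For ordinary bases, the case $n=0$ of (B) is the extensional collapse of \cite[p.~214]{Jac} and \cite{MR}, and the case $n=1$ is \cite{Hel}. From \cite{Hel} we take the notion of univalence and the form of the universal properties. Our groupoid objects generalize the internal categories of \cite[\S5]{Hel}. Taking the quotient of such a groupoid and applying descent is also the method of univalent completion in \cite{BM}. The weak $\omega$-groupoids of \cite{BG,Lum} are built from iterated identity types, which a $\wedgeq$-fibration need not have. The $\infty$-categorical doctrines of \cite{Mar} have dependent sums strong enough to force the fibers to be slices of a single $\infty$-category; we assume no such sums.

Relatives of the 2-cells in (A) are the indiscernibilities of \cite{ANST}, the weak equality relation of \cite[Definition~2.10]{Ike}, and, in the presence of equality, the transporters of \cite{EPR}. Our axioms (T3) and (T4) follow Fox's description of products in terms of comonoids \cite{Fox}. To our knowledge, (A), (B) beyond the two cases mentioned, and (C) are new.

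The plan is this.

{\bf Part~\ref{sec:two}:} We construct the terminal 2-categorical extension of any ordinary fibration.

{\bf Part~\ref{sec:higher}:} We construct the terminal extension of a $\wedgeq$-fibration of $\infty$-categories.

{\bf Part~\ref{sec:counter}:} We give the counterexamples.

{\bf Part~\ref{sec:model}:} We apply both constructions to model categories.

\subsection{Preliminaries on fibrations}

\subsubsection{}\emph{Categories}.
Our reference for $\infty$-categories is \cite{HTT}. All categories are small relative to some universe, which we enlarge when necessary. An \emph{$(n,1)$-category} is an $\infty$-category with $(n-1)$-truncated mapping spaces; for $n=\infty$ this is no condition. We write $h_n$ for the reflection onto $(n,1)$-categories.

A functor is \emph{full} if it is surjective on $\pi_0$ of mapping spaces. Any functor $F\colon\B\to\mathbf X$ factors as an essentially surjective full functor $\B\to\im F$, followed by a functor which is an inclusion of components on each mapping space.

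\subsubsection{}\emph{Fibrations}.
By a \emph{fibration} we mean a cartesian fibration $\fC\colon\bC\to\B$ of $\infty$-categories \emph{whose base has finite products}. It is classified by a functor $\B^\op\to\Cat_\infty$, $A\mapsto\fC^A$, $f\mapsto f^*$. It is \emph{ordinary} if $\B$ and the fibers are 1-categories. For $f\colon A\to B$, $Q\in\fC^A$ and $R\in\fC^B$, the space of morphisms $Q\to R$ over $f$ is $\Map_f(Q,R)\simeq\Map_{\fC^A}(Q,f^*R)$.

\subsubsection{}\label{sss:wedge}\emph{$\wedge$-fibrations}.
A \emph{$\wedge$-fibration} is a fibration whose fibers have finite products $\top_A$, $Q\wedge R$, preserved by each $f^*$. Then $A\mapsto\top_A$ is a fully faithful right adjoint to $\fC$.

Suppose that a cospan $Q\to\top_A\leftarrow R$ lies over a cospan which has a pullback in $\B$, with projections $\pi_1,\pi_2$. Comparing the spaces $\Map_f$ shows that $\pi_1^*Q\wedge\pi_2^*R$ is its pullback in $\bC$. We denote it by $Q\times_AR$. Special cases are the objects $f^*R$, the fiberwise products, and the products in $\bC$.

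\subsubsection{}\label{sss:eq}\emph{Equality}.
An \emph{equality object} for $A$ in a $\wedge$-fibration is a morphism $\rho_A\colon\top_A\to\Eq_A$ over $\Delta_A$ with the following property. For every $Y\in\B$ and $S\in\fC^{Y\times A}$, the morphism
\[
\delta_S\colon S\to S\times_A\Eq_A\qquad\text{over}\qquad \id_Y\times\Delta_A\colon Y\times A\to Y\times A\times A
\]
induced by $\rho_A$ is cocartesian. Here $\Eq_A$ maps to $\top_A$ by the first projection. If we write pullback as substitution of variables, the property says that \emph{restriction} (setting $a'=a$ and composing with $\rho_A$) is an equivalence
\begin{equation}\label{eq:ind}
\Map\bigl(S(y,a)\wedge\Eq_A(a,a'),\,T(y,a,a')\bigr)\to\Map\bigl(S(y,a),\,T(y,a,a)\bigr)
\end{equation}
for every $T\in\fC^{Y\times A\times A}$.

A \emph{$\wedgeq$-fibration} is a $\wedge$-fibration in which every object of the base has an equality object. The axioms of \cite[\S1.7]{Hel} imply this condition: apply first stability and then Frobenius reciprocity to $\rho_A$. The converse also holds (\S\ref{sss:frob}), so the two definitions agree for ordinary fibrations.

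A \emph{morphism of $\wedgeq$-fibrations} is a commutative square of functors which preserves finite products in the base and in the fibers, preserves cartesian morphisms, and takes each $\rho_A$ to a cocartesian morphism. It then preserves the morphisms $\delta_S$.

\section{2-categorical structure in arbitrary fibrations}\label{sec:two}
From the logical point of view, a proof that $f$ equals $g$ should let us replace $f$ by $g$ in any predicate. When there is no equality predicate, we can take such a replacement procedure to be the 2-cell itself. Besides being natural, it should do nothing to a predicate in which the variable does not occur, and it should replace two occurrences by replacing one after the other. These last two requirements are what make the products of $\B$ into 2-categorical products.

Throughout Part~\ref{sec:two}, $\fC\colon\bC\to\B$ is an ordinary fibration. The results are invariant under equivalence of fibrations over $\B$, so we assume that $\fC$ is split.

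\subsection{Transports}

\subsubsection{}\label{defn:2ext}\defn
A \emph{2-extension} of $\fC$ consists of the following:
\begin{enumerate}
\item[(i)] a 2-category $\K$ with underlying category $\B$, such that each $\HOM_\K(X,-)\colon\B\to\Cat$ preserves finite products;
\item[(ii)] natural transformations $\alpha^*\colon f^*\to g^*$, for the 2-cells $\alpha\colon f\To g$, which extend $A\mapsto\fC^A$ to a 2-functor $\K^\op\to\Cat$.
\end{enumerate}
The data (ii) amount to an extension of $\fC$ to a 1-discrete 2-fibration \cite[\S6]{Hel}. A \emph{morphism} of 2-extensions is a 2-functor $G$ which is the identity on $\B$ and satisfies $(G\alpha)^*=\alpha^*$.

\subsubsection{}\defn
Let $f,g\colon X\to A$. A \emph{transport} $\theta\colon f\To g$ assigns to each $u\colon Y\to X$ and $R\in\fC^{Y\times A}$ a morphism
\[
\theta_u[R]\colon\br{\id,fu}^*R\to\br{\id,gu}^*R
\]
in $\fC^Y$. Suppressing $u$ and the parameter $y$, we also write it as $\theta[a.R(a)]\colon R(f)\to R(g)$. We require:
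\begin{enumerate}
\item[(T1)] $\theta_u[R]$ is natural in $R$.
\item[(T2)] $v^*\theta_u[R]=\theta_{uv}[(v\times\id_A)^*R]$ for all $v\colon Y'\to Y$.
\item[(T3)] $\theta_u[R]$ is the identity if $R$ is pulled back from $\fC^Y$.
\item[(T4)] $\theta[a.R(a,a)]=\theta[a.R(g,a)]\circ\theta[a.R(a,f)]$ for all $R\in\fC^{Y\times A\times A}$.
\end{enumerate}

\subsubsection{}\label{lem:swap}\lem
Let $f,g\colon X\to A$ and $h,k\colon X\to B$, and let $\theta\colon f\To g$ and $\sigma\colon h\To k$ be transports. For all $u\colon Y\to X$ and $R\in\fC^{Y\times A\times B}$,
\[
\sigma[b.R(g,b)]\circ\theta[a.R(a,h)]=\theta[a.R(a,k)]\circ\sigma[b.R(f,b)].
\]
\pf
The component of $\sigma$ at $u\pi_1\colon Y\times A\to X$ and $R$ is a morphism $R(a,h)\to R(a,k)$ in $\fC^{Y\times A}$. By (T2), substituting $f$ and $g$ for $a$ in it gives the two components of $\sigma$ in the statement. The equation is (T1) for $\theta$ at this morphism.
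\qed

\subsection{The terminal 2-extension}

\subsubsection{}\label{prop:T}\prop
The transports are the 2-cells of a 2-extension $\bT(\fC)$ of $\fC$.
\pf
Identities and vertical composites are defined componentwise. For the composite of $\theta\colon f\To g$ and $\theta'\colon g\To h$, only (T4) needs an argument. Its left side is
\[
R(f,f)\to R(g,f)\to R(g,g)\to R(h,g)\to R(h,h).
\]
By Lemma~\ref{lem:swap} we may replace the middle object by $R(h,f)$, which gives its right side.

For $v\colon X'\to X$ and $h\colon A\to B$, define whiskering by
\[
(\theta v)_u[R]=\theta_{vu}[R],\qquad (h\theta)[b.R(b)]=\theta[a.R(ha)].
\]
Each axiom for $\theta v$ or $h\theta$ is an instance of the same axiom for $\theta$. The formulas show that the two whiskerings are associative and unital, commute with each other, and preserve identities and vertical composites.

To obtain a 2-category, it remains to prove the interchange law $\sigma g\cdot h\theta=k\theta\cdot\sigma f$ for a transport $\sigma$ between $h,k\colon A\to B$. Let $u\colon Y\to X$ and $R\in\fC^{Y\times B}$. The component of $\sigma$ at $\pi_2\colon Y\times A\to A$ gives a morphism $R(y,ha)\to R(y,ka)$ in $\fC^{Y\times A}$. By (T2), its pullbacks along $\br{\id,fu}$ and $\br{\id,gu}$ are $(\sigma f)_u[R]$ and $(\sigma g)_u[R]$. So the law follows from (T1) for $\theta$.

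We turn to products. By (T3), the only transport between morphisms to the terminal object is the identity. For $\theta$ and $\sigma$ as in Lemma~\ref{lem:swap}, put
\[
\br{\theta,\sigma}[(a,b).R(a,b)]=\sigma[b.R(g,b)]\circ\theta[a.R(a,h)].
\]
This satisfies (T1)--(T3). For a predicate $R(a,b,a',b')$, the two sides of (T4) move the four variables in the orders $a,a',b,b'$ and $a,b,a',b'$, so they agree by Lemma~\ref{lem:swap}. By (T3), $\pi_1\br{\theta,\sigma}=\theta$ and $\pi_2\br{\theta,\sigma}=\sigma$. Conversely, let $\omega\colon\br{f,h}\To\br{g,k}$. Applying (T4) to $R'(z,z')=R(\pi_1z,\pi_2z')$ gives
\[
\omega[R]=\omega[z.R(g,\pi_2z)]\circ\omega[z.R(\pi_1z,h)]=\br{\pi_1\omega,\pi_2\omega}[R].
\]
This proves condition (i) of Definition~\ref{defn:2ext}.

Finally, for $Q\in\fC^A$ put $\theta^*_Q=\theta_{\id_X}[\pi_2^*Q]$. This is natural in $Q$, and it preserves identities and vertical composites. We have $(h\theta)^*=\theta^*h^*$ by definition, and $(\theta v)^*=v^*\theta^*$ by (T2).
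\qed

\subsubsection{}\label{thm:A}\thm
For every ordinary fibration $\fC$, the 2-extension $\bT(\fC)$ is terminal.
\pf
Let $\K$ be a 2-extension. For a 2-cell $\alpha\colon f\To g$ of $\K$, put
\[
\bar\alpha_u[R]=\br{\id_Y,\alpha u}^*_R ,
\]
where a morphism stands for its identity 2-cell. Axiom (T1) is clear. Axioms (T2), (T3) and (T4) follow, in this order, from the equations
\begin{gather*}
\br{\id,\alpha u}v=(v\times\id)\br{\id,\alpha uv},\qquad \pi_1\br{\id,\alpha u}=\id,\\
(\id\times\Delta_A)\br{\id,\alpha u}=\br{\id,gu,\alpha u}\cdot\br{\id,\alpha u,fu}
\end{gather*}
in $\K$, which can be checked on projections. The assignment $\alpha\mapsto\bar\alpha$ preserves identities, vertical composites and whiskering, and $\bar\alpha^*=\alpha^*$. So it is a morphism $\K\to\bT(\fC)$.

In $\bT(\fC)$, the formula for the pairing gives $\br{\id_Y,\theta u}^*_R=\theta_u[R]$. Any morphism $G\colon\K\to\bT(\fC)$ preserves whiskering, and hence pairings. Therefore
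\[
(G\alpha)_u[R]=\br{\id,(G\alpha)u}^*_R=(G\br{\id,\alpha u})^*_R=\bar\alpha_u[R],
\]
which proves uniqueness.
\qed

\subsection{Comparison with homotopies}

\subsubsection{}\label{prop:leibniz}\prop
Suppose that $\fC$ is a $\wedge$-fibration and that $A$ has an equality object. For $f,g\colon X\to A$, the assignment
\[
\theta\mapsto e_\theta=\theta_{\id_X}[a.\Eq_A(f,a)]\circ\rho_A(f)
\]
is a bijection from transports $f\To g$ to morphisms $\top_X\to\Eq_A(f,g)$ in $\fC^X$. All these transports are invertible.
\pf
For $R\in\fC^{Y\times A}$, let $t_R\colon R(a)\wedge\Eq_A(a,a')\to R(a')$ be the morphism which restricts to the identity under \eqref{eq:ind}. Comparing restrictions shows the following:
\begin{itemize}
\item $t_R$ is natural in $R$ and commutes with substitution in the parameter;
\item $t_R$ is the first projection if $R$ does not depend on $a$;
\item for $R\in\fC^{Y\times A\times A}$, the morphism $R(a,a)\wedge\Eq_A(a,a')\to R(a',a')$ which moves both variables at once equals the one which moves them in turn.
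\end{itemize}
Hence every $e\colon\top_X\to\Eq_A(f,g)$ defines a transport $\theta^e[R]=t_R(f,g)\circ\br{\id,e}$.

The composite
\[
\Eq_A(a,a')\xrightarrow{\br{\rho_A,\id}}\Eq_A(a,a)\wedge\Eq_A(a,a')\xrightarrow{\ t\ }\Eq_A(a,a'),
\]
in which $t$ moves the second variable, restricts to $\rho_A$. It is therefore the identity, and so $e_{\theta^e}=e$.

Now let $\theta$ be a transport. By (T3), and (T1) for the two projections,
\[
\theta[a.R(f)\wedge\Eq_A(f,a)]=\id\wedge\theta[a.\Eq_A(f,a)].
\]
Applying (T1) to $t_R(f,a)$, we get
\[
\theta[R]=\theta[R]\circ t_R(f,f)\circ\br{\id,\rho_A(f)}=t_R(f,g)\circ\br{\id,e_\theta}.
\]
Here (T2) identifies the second component, for general $u$, with the pullback of $e_\theta$. Thus $\theta=\theta^{e_\theta}$.

Finally, let $s\colon\Eq_A(a,a')\to\Eq_A(a',a)$ restrict to $\rho_A$. Comparing restrictions gives $t_R(a',a)\circ\br{t_R,s\pi_2}=\pi_1$. So $\theta^{se}$ is a left inverse of $\theta^e$, and a category in which every morphism has a left inverse is a groupoid.
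\qed

\subsubsection{}\label{cor:helfer}\cor
If $\fC$ is a $\wedgeq$-fibration, then $\bT(\fC)$ is isomorphic to the 2-extension of \cite[Theorems~4.5, 6.11 and~7.2]{Hel}.
\pf
For a 2-cell $\alpha\colon f\To g$ of the latter, $e_{\bar\alpha}$ is obtained by transporting $\rho_A(f)$ along $\br{f,\alpha}$. By \cite[Proposition~8.3]{Hel}, this operation is a bijection from 2-cells to $\fC$-homotopies. Hence $\alpha\mapsto\bar\alpha$ is a bijection by Proposition~\ref{prop:leibniz}.
\qed

\subsection{The 2-categories which occur}
Equality forces all 2-cells to be invertible. Without equality, there is no restriction on the 2-category beyond the existence of products.

\subsubsection{}\label{thm:real2}\thm
Every 2-category $\K$ with finite products, in the sense of Definition~\ref{defn:2ext}(i), is isomorphic to $\bT(\fC)$ for some fibration $\fC$ over its underlying category $\B$.
\pf
Let $I(A)$ be the category of pairs $(Z,a\colon Z\to A)$, in which a morphism $(Z,a)\to(Z',a')$ consists of $v\colon Z'\to Z$ and a 2-cell $av\To a'$. Composition makes $I$ into a 2-functor $\K\to\Cat$. So $\K$ is a 2-extension of the fibration with fibers $\fC^A=\Fun(I(A),\Set)$. We show that $\alpha\mapsto\bar\alpha$ is bijective.

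Fix $f,g\colon X\to A$, and let $Q\in\fC^A$ be represented by $(X,f)$, so that
\[
Q(Z,a)=\{(v\colon Z\to X,\ fv\To a)\}.
\]
For a transport $\theta\colon f\To g$, the component of $\theta^*_Q$ at $(X,\id)$ takes $(\id,\id_f)\in Q(X,f)$ to some $(v,\alpha_\theta)\in Q(X,g)$. The first coordinate is a morphism from $Q$ to $\Hom_\B(-,X)$, which does not depend on $a$. So $v=\id$ by (T1) and (T3), and $\alpha_\theta$ is a 2-cell $f\To g$. Clearly $\alpha_{\bar\alpha}=\alpha$. It remains to show that $\alpha_\theta$ determines $\theta$.

By (T2), it suffices to determine the component of each $\theta_u[R]$ at $(Y,\id)$. By (T1) and the Yoneda lemma, we may take $R$ to be represented by $(Y,\br{\id,fu})$ and consider only its universal element. Then
\[
R(Z,\br{y,a})=\{(v\colon Z\to Y,\ \beta\colon v\To y,\ \beta'\colon fuv\To a)\}.
\]
Sending such a triple to $(v,\beta)$ and to $(uv,\beta')$ gives jointly injective morphisms from $R$ to an object pulled back from $\fC^Y$ and to $\pi_2^*Q$. On the first, $\theta$ acts as the identity. On the second, it acts as $u^*\theta_Q^*$, which takes $(u,\id_{fu})$ to $(u,\alpha_\theta u)$ because $\theta^*_Q$ is a natural transformation of functors on $I(X)$.
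\qed

\section{Higher structure in $\wedgeq$-fibrations}\label{sec:higher}
When the fibers are $\infty$-categories, the $\fC$-homotopies from $f$ to $g$ form a space, which should become a path space in a new mapping space. We can no longer define the compositions one at a time and verify their laws.

Instead, we use the fact that in the topological example, the reflexivity morphism $\rho_A$ is the inclusion of the constant paths, which is a homotopy equivalence. This suggests inverting the reflexivity morphisms in the total category. We compute this localization in \S\S\ref{ss:gpd}--\ref{ss:loc}, and in \S\ref{ss:up} we find the new base inside it.

\subsection{Extensions and univalence}

\subsubsection{}\label{defn:ext}\defn
A functor $\B\to\D$ is \emph{admissible} if it is essentially surjective, is full, and preserves finite products. An \emph{extension} of a fibration $\fC$ is a commutative square $e\colon\fC\to\fD$ to a fibration which is admissible on bases, preserves cartesian morphisms, and is an equivalence on each fiber. Equivalently, it is a factorization of the functor classifying $\fC$ through an admissible functor. A \emph{morphism of extensions} is a commutative square under $\fC$.

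\subsubsection{}\defn
A $\wedgeq$-fibration is \emph{univalent} if composition with $\rho_A$ is an equivalence
\[
\Map_\bC(\top_X,\top_A)\to\Map_\bC(\top_X,\Eq_A)
\]
for all $X$ and $A$. Both spaces lie over $\Map_\B(X,A)^2$, and the induced map of fibers over $(f,g)$ is
\[
\kappa\colon\Path(f,g)\to\Htp(f,g):=\Map_{\fC^X}(\top_X,\br{f,g}^*\Eq_A).
\]
Thus univalence says that each $\kappa$ is an equivalence, as in \cite[Definition~8.2]{Hel}. The map $\kappa$ is natural with respect to morphisms of $\wedgeq$-fibrations.

\subsubsection{}\label{lem:ext}\lem
Let $e\colon\fC\to\fD$ be an extension, and $m$ a commutative square from $\fD$ to another fibration.
\begin{enumerate}
\item[(i)] If $me$ is an extension, so is $m$.
\item[(ii)] If $\fC$ is a $\wedgeq$-fibration, then so is $\fD$, and $e$ is a morphism of $\wedgeq$-fibrations. If $me$ is such a morphism, so is $m$.
\item[(iii)] If $\fC$ and $\fD$ are univalent $\wedgeq$-fibrations, then $e$ is an equivalence.
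\end{enumerate}
\pf
Up to equivalence, every object, morphism and finite product diagram in the base of $\fD$ comes from $\fC$. So does every cartesian morphism, and every diagram in a fiber. All the conditions in (i) and (ii), including \eqref{eq:ind}, can therefore be checked on data coming from $\fC$, where they hold by hypothesis.

In (iii), $e$ is an equivalence on the spaces $\Htp(f,g)$, and hence on the spaces $\Path(f,g)$. A map of spaces which is surjective on $\pi_0$ and an equivalence on all path spaces is an equivalence. So $e$ is an equivalence on bases as well as on fibers.
\qed

\subsubsection{}\label{prop:ordinary}\prop
Every ordinary fibration $\fC$ has a terminal extension. It is obtained from $\bT(\fC)$ by discarding the non-invertible 2-cells.
\pf
Ordinary categories form a $(2,1)$-category, so the functor classifying an extension with base $\D$ factors uniquely through $h_2\D$. Hence the extensions whose base is a $(2,1)$-category are reflective among all extensions, and it suffices to find a terminal one of these. We describe $(2,1)$-categories and their functors as bicategories with invertible 2-cells and pseudo-functors.

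Given an admissible $\phi\colon\B\to\D$ with $\D$ a $(2,1)$-category, declare the 2-cells $f\To g$ to be the 2-cells $\phi f\To\phi g$. This gives a strict 2-category $\K$ with underlying category $\B$, equivalent to $\D$ under $\B$. It satisfies Definition~\ref{defn:2ext}(i), since the comparison functors for products are fully faithful and bijective on objects.

For such a $\K$, the space of extensions to $\K$ of a given pseudo-functor from $\B$ to a $(2,1)$-category is the set of possible actions on 2-cells. Indeed, pseudo-natural equivalences and modifications have no components indexed by 2-cells, and an action on 2-cells transfers uniquely along a pseudo-natural equivalence. So the extensions under consideration form the ordinary category of 2-extensions with invertible 2-cells. The claim now follows from Theorem~\ref{thm:A}.
\qed

\subsection{The groupoid of equalities}\label{ss:gpd}
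Until the end of \S\ref{ss:up}, let $\fC\colon\bC\to\B$ be a $\wedgeq$-fibration. Let $W$ be the class of morphisms of $\bC$ which are equivalent, as arrows, to some $\delta_S$. Each member of $W$ is cocartesian and lies over a split monomorphism. Since $T\times\delta_S\simeq\delta_{T\times S}$, the class $W$ is closed under taking the product with any object of $\bC$.

\subsubsection{}\label{lem:En}\lem
Let $A\in\B$ and $0\le i\le n$. The diagonal $A\to A^{n+1}$ has a cocartesian lift $\top_A\to\Eq^n_A$. Map $\Eq^n_A$ to $\top_A$ by the projection with index $i$. Then for every $S\to\top_A$ lying over a product projection, the induced morphism $S\to S\times_A\Eq^n_A$ is a composite of members of $W$.
\pf
Let $Z=\Eq_A\times_A\dots\times_A\Eq_A$, with $n$ factors, each mapping to $\top_A$ by its first projection. It lies over $A\times A^n$, which we identify with $A^{n+1}$ by putting the first coordinate in position $i$. It has the section $(\rho_A,\dots,\rho_A)\colon\top_A\to Z$. The induced morphism $S\to S\times_AZ$ is the composite
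\[
S\to S\times_A\Eq_A\to(S\times_A\Eq_A)\times_A\Eq_A\to\cdots .
\]
Up to reordering factors in the base, each step is of the form $\delta_{S'}$. Taking $S=\top_A$ shows that $\top_A\to Z$ is a cocartesian lift of the diagonal. Such lifts are unique, so $Z\simeq\Eq^n_A$ under $\top_A$ and over $A^{n+1}$, for every $i$.
\qed

\subsubsection{}\defn
Let $Q\in\fC^A$. By Lemma~\ref{lem:En} with $S=Q$, the diagonal $A\to A^{n+1}$ has a cocartesian lift $Q\to Q_n$, which is a composite of members of $W$.

The functor $\bC^\to\to\bC\times_\B\B^\to$, which takes a morphism to its domain and its image in $\B$, is fully faithful on the cocartesian morphisms, by their universal property. Hence the cone of diagonals from $A$ to the simplicial object $[n]\mapsto A^{n+1}$ lifts to a cone $Q\to Q_\bullet$, with $Q\simeq Q_0$. For $Q=\top_A$ we get a simplicial object $\Eq_A^\bullet$. For the same reason, $Q\to\top_A$ extends to a morphism of cones, and in particular gives a morphism $Q_\bullet\to\Eq^\bullet_A$.

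\subsubsection{}\label{prop:gpd}\prop
$\Eq_A^\bullet$ is a groupoid object of $\bC$, and all naturality squares of $Q_\bullet\to\Eq_A^\bullet$ are pullbacks.
\pf
We use the following fact twice: if $u$ and $vu$ are cocartesian and $v$ lies over an equivalence, then $v$ is an equivalence.

By \cite[Proposition~6.1.2.6]{HTT}, the first claim says that
\[
v\colon\Eq^n_A\to\Eq^I_A\times_A\Eq^J_A
\]
is an equivalence whenever $[n]=I\cup J$ and $I\cap J=\{i\}$. Here $\Eq^I_A$ is the value of $\Eq^\bullet_A$ on the ordered set $I$, and the pullback exists by \S\ref{sss:wedge}. The morphism $v$ lies over an equivalence. Its composite with $\top_A\to\Eq_A^n$ is
\[
\top_A\to\Eq_A^I\to\Eq^I_A\times_A\Eq^J_A,
\]
which is cocartesian by Lemma~\ref{lem:En}. So $v$ is an equivalence.

Likewise, for each vertex of $[n]$, the comparison $Q_n\to Q\times_A\Eq_A^n$ lies over an equivalence, and its composite with $Q\to Q_n$ is cocartesian by Lemma~\ref{lem:En}. So the naturality square at each $[0]\to[n]$ is a pullback. The case of a general $[m]\to[n]$ follows by pasting with a vertex of $[m]$.
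\qed

\subsection{Inverting reflexivity}\label{ss:loc}

\subsubsection{}\defn
Let $\lambda\colon\bC\to\bL=\bC[W^{-1}]$ be the localization of $\infty$-categories. Let $y\colon\bC\to\Psh(\bC)$ be the Yoneda embedding into presheaves of spaces. Call a presheaf \emph{local} if it inverts $W$, let $\ell$ be the reflection onto the local presheaves, and put $H=\ell y$.

The local presheaves are the presheaves on $\bL$, and $\ell$ is left Kan extension along $\lambda$. Thus $H$ is the composite of $\lambda$ with a fully faithful functor $\bL\to\Psh(\bC)$.

\subsubsection{}\label{lem:descent}\lem
Let $Q\in\fC^A$. In the square of units
\begin{equation}\label{eq:unit}
\begin{tikzcd}
yQ\ar[r]\ar[d]&HQ\ar[d]\\
y\top_A\ar[r]&H\top_A
\end{tikzcd}
\end{equation}
the bottom morphism is objectwise surjective on $\pi_0$, and the square is a pullback.
\pf
Let $\bar Q$ and $\bar A$ be the colimits of $yQ_\bullet$ and $y\Eq_A^\bullet$ in $\Psh(\bC)$. We use two properties of $\infty$-topoi \cite[Theorems~6.1.0.6 and~6.1.3.9]{HTT}. First, a groupoid object is the \v Cech nerve of the map to its colimit. Second, if all naturality squares of a morphism of diagrams are pullbacks, then each component is a pullback of the induced morphism of colimits.

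By Proposition~\ref{prop:gpd}, they give
\[
y\Eq_A\simeq y\top_A\times_{\bar A}y\top_A\qquad\text{and}\qquad yQ\simeq y\top_A\times_{\bar A}\bar Q.
\]
So for an object $S$ over $X$ we have the following descriptions, which are natural in $S$.
\begin{enumerate}
\item[(a)] Every component of $\bar A(S)$ contains the image of some $f\colon X\to A$.
\item[(b)] The space of paths from $f$ to $g$ in $\bar A(S)$ is $\Map_{\br{f,g}}(S,\Eq_A)$.
\item[(c)] The fiber of $\bar Q(S)\to\bar A(S)$ over $f$ is $\Map_f(S,Q)$.
\end{enumerate}

Let $w\colon S\to S'$ be in $W$. Since $w$ lies over a split monomorphism, $\bar A(S')\to\bar A(S)$ is surjective on $\pi_0$ by (a). Since $w$ is cocartesian, this map is an equivalence on path spaces by (b). So $\bar A$ is local. By (c), and again because $w$ is cocartesian, $\bar Q(S')\to\bar Q(S)$ is an equivalence on fibers. So $\bar Q$ is local.

As $\Delta^\op$ is weakly contractible, $yQ\to\bar Q$ is the colimit of the morphisms $yQ\to yQ_n$. These are inverted by $\ell$, so their colimit is as well. Hence $yQ\to\bar Q$ is a reflection onto the local presheaves, and likewise for $y\top_A\to\bar A$. This identifies \eqref{eq:unit} with the pullback square found above.
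\qed

\subsubsection{}\label{prop:key}\prop
\begin{enumerate}
\item[(i)] $H$ preserves finite products, as well as the pullbacks $f^*R=\top_A\times_BR$ and $Q\wedge R=Q\times_AR$.
\item[(ii)] The functor $A\mapsto H\top_A$ is full.
\item[(iii)] The functor $\fC^A\to\Psh(\bC)/H\top_A$ induced by $H$ is fully faithful.
\end{enumerate}
\pf
(i) The terminal presheaf is local. The morphism $y(Q\times R)\to HQ\times HR$ has local codomain, and it is the colimit over $\Delta^\op\times\Delta^\op$ of the morphisms $y(Q\times R)\to y(Q_m\times R_n)$. These are images of composites of members of $W$. So $H(Q\times R)\simeq HQ\times HR$.

By Lemma~\ref{lem:descent}, a morphism over $H\top_A$ is an equivalence if its pullback to $y\top_A$ is. By the same lemma, the comparison morphisms
\[
H(f^*R)\to H\top_A\times_{H\top_B}HR\qquad\text{and}\qquad H(Q\wedge R)\to HQ\times_{H\top_A}HR
\]
pull back to the corresponding comparison morphisms for $y$. Those are equivalences because $y$ preserves limits.

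(ii) By locality, $\Map(HS,HR)\simeq HR(S)$ for all $S$ and $R$. So the claim is the surjectivity in Lemma~\ref{lem:descent}, evaluated at the objects $\top_X$.

(iii) Let $R\in\fC^A$. Evaluating \eqref{eq:unit} for $R$ at any object $S$ gives
\begin{equation}\label{eq:maps}
\Map_\bC(S,R)\simeq\Map_\bC(S,\top_A)\times_{\Map(HS,H\top_A)}\Map(HS,HR).
\end{equation}
For $S\in\fC^A$, take the fibers over the canonical morphism $S\to\top_A$.
\qed

\subsubsection{}\label{sss:frob}
By \eqref{eq:maps}, every morphism inverted by $H$ is cocartesian. By Proposition~\ref{prop:key}(i), $H$ takes the morphisms which stability and Frobenius reciprocity in \cite[\S1.7]{Hel} require to be cocartesian to base changes of the equivalence $H\rho_A$. So these axioms follow from ours, as claimed in \S\ref{sss:eq}.

\subsection{Universal property}\label{ss:up}

\subsubsection{}\defn
Define $q\colon\B\to\bL$ and $\Gamma\colon\bC\to\bL^\to$ by
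\[
qA=\lambda\top_A,\qquad\Gamma Q=\lambda(Q\to\top_A)\quad\text{for }Q\in\fC^A.
\]
Let $\widehat\B\subseteq\bL$ and $\widehat\bC\subseteq\bL^\to$ be the full subcategories on the objects equivalent to values of $q$ and of $\Gamma$. Let $\widehat\fC\colon\widehat\bC\to\widehat\B$ be the codomain functor, and let $\eta_\fC=(\Gamma,q)\colon\fC\to\widehat\fC$.

\subsubsection{}\label{thm:B}\thm
Let $\fC$ be any $\wedgeq$-fibration of $\infty$-categories.
\begin{enumerate}
\item[(i)] $\eta_\fC$ is an extension, and $\widehat\fC$ is univalent. In particular, for $f,g\colon X\to A$ in $\B$,
\[
\Path(qf,qg)\simeq\Map_{\fC^X}(\top_X,\br{f,g}^*\Eq_A).
\]
\item[(ii)] $\eta_\fC$ is initial among morphisms from $\fC$ to univalent $\wedgeq$-fibrations.
\item[(iii)] $\eta_\fC$ is terminal among extensions of $\fC$, and it is the only univalent one.
\end{enumerate}
\pf
(i) By Proposition~\ref{prop:key}, $q\colon\B\to\widehat\B$ is admissible, $\Gamma$ takes cartesian morphisms to pullback squares, and $\Gamma$ is fully faithful on fibers.

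An object of $\widehat\bC$ over $qA$ is the pullback of some $\Gamma R$ along an equivalence $qA\to qB$. This equivalence is homotopic to some $qf$, so the object is equivalent to $\Gamma(f^*R)$ over $qA$. Hence $\Gamma$ is an equivalence on fibers. Since $q$ is full, the images of cartesian morphisms now supply all cartesian lifts for $\widehat\fC$. So $\eta_\fC$ is an extension.

By Lemma~\ref{lem:ext}, $\widehat\fC$ is a $\wedgeq$-fibration with equality objects $\Gamma\rho_A$. As $\Gamma\top_X$ is an identity arrow,
\[
\Map_{\widehat\bC}(\Gamma\top_X,\Gamma R)\simeq\Map_\bL(qX,\lambda R),
\]
naturally in $R$. Since $\lambda$ inverts $\rho_A$, it follows that $\widehat\fC$ is univalent.

(ii) We first show that $\eta$ is a natural transformation. Let $\bC^t\subseteq\bC$ be the full subcategory on the fiberwise terminal objects. Let $\bC^v\subseteq\bC^\to$ be the full subcategory on the morphisms which lie over equivalences and have codomain in $\bC^t$. The domain functor and $\fC$ identify the codomain functor $\bC^v\to\bC^t$ with $\fC\colon\bC\to\B$, naturally in $\fC$. Under this identification, $\eta_\fC$ is the restriction of $(\lambda^\to,\lambda)$ to full subcategories.

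Morphisms of $\wedgeq$-fibrations preserve $W$, so $\lambda$ is natural in $\fC$, and they preserve all the full subcategories involved. Thus $\widehat\fC$ is functorial in $\fC$, and $\eta$ is natural. The induced squares $\widehat\fC\to\widehat\fD$ are morphisms of $\wedgeq$-fibrations by Lemma~\ref{lem:ext}(ii).

If $\fC$ is univalent, then $\eta_\fC$ is an equivalence by Lemma~\ref{lem:ext}(iii). If $e\colon\fC\to\fD$ is any extension, then so is $\widehat e\,\eta_\fC\simeq\eta_\fD e$, and so $\widehat e$ is an equivalence by Lemma~\ref{lem:ext}(i) and~(iii). In particular, both $\eta_{\widehat\fC}$ and $\widehat{\eta_\fC}$ are equivalences. By \cite[Proposition~5.2.7.4]{HTT}, this implies that $\eta$ is the unit of a reflection onto the essential image of $\fC\mapsto\widehat\fC$. That image consists of the univalent $\wedgeq$-fibrations.

(iii) Let $e\colon\fC\to\fD$ be an extension. Since $\widehat e$ is an equivalence, (ii) shows that composition with $e$ is an equivalence $\Map(\fD,\widehat\fC)\to\Map(\fC,\widehat\fC)$ of spaces of morphisms of $\wedgeq$-fibrations. By Lemma~\ref{lem:ext}(ii), its fiber over $\eta_\fC$ is the space of morphisms of extensions $\fD\to\widehat\fC$, which is therefore contractible. If $\fD$ is univalent, such a morphism is an equivalence by Lemma~\ref{lem:ext}(i) and~(iii).
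\qed

\subsubsection{}\label{cor:trunc}\cor
Let $0\le n\le\infty$.
\begin{enumerate}
\item[(i)] If the fibers of $\fC$ are $(n,1)$-categories, then $\widehat\B$ is an $(n+1,1)$-category.
\item[(ii)] If $\fC$ is ordinary, then $\widehat\B$ is equivalent under $\B$ to Helfer's 2-category.
\item[(iii)] The fibration $h_n\fC$ with fibers $h_n(\fC^A)$ is a $\wedgeq$-fibration, and the base of its terminal extension is $h_{n+1}\widehat\B$.
\end{enumerate}
\pf
Claim (i) follows from the formula for the path spaces. Claim (ii) follows from terminality, Proposition~\ref{prop:ordinary} and Corollary~\ref{cor:helfer}.

For (iii), we may assume $n<\infty$. Truncating mapping spaces preserves finite products and the equivalences \eqref{eq:ind}, so $h_n\fC$ is a $\wedgeq$-fibration. The $(n,1)$-categories form an $(n+1,1)$-category, so the functor classifying $h_n\widehat\fC$ factors through $h_{n+1}\widehat\B$. This gives an extension $\fD$ of $h_n\fC$, and a morphism of $\wedgeq$-fibrations $\widehat\fC\to\fD$. On both $\Path(f,g)$ and $\Htp(f,g)$, this morphism is the $(n-1)$-truncation. By naturality of $\kappa$, the extension $\fD$ is univalent, and hence terminal.
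\qed

\subsection{The higher categories which occur}

\subsubsection{}\label{lem:slices}\lem
Let $\mathbf X$ have finite limits, and let $F\colon\B\to\mathbf X$ preserve finite products. Let $\fC$ be a fibration given by replete full subcategories $\fC^A\subseteq\mathbf X/FA$ which are closed under finite products and under pullback along each $Ff$. Suppose that $\fC^{A\times A}$ contains $F\Delta_A$ for each $A$. Then $\fC$ is a $\wedgeq$-fibration, and $\widehat\B\simeq\im F$ under $\B$.
\pf
Take $\Eq_A=F\Delta_A$, with $\rho_A$ the identity on domains. Each $\delta_S$ is then an equivalence on domains, and so is cocartesian.

The functor $\B\to\im F$ is admissible, since a morphism $FX\to FA\times FB$ belongs to $\im F$ exactly when both its components do. The same subcategories of the slices define an extension of $\fC$ over $\im F$. In it, $\Map(\top_X,\Eq_A)$ is the space of those $h\colon FX\to FA$ for which $\br{h,h}$ belongs to $\im F$. This is $\Map_{\im F}(X,A)=\Map(\top_X,\top_A)$. So the extension is univalent, and Theorem~\ref{thm:B}(iii) applies.
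\qed

\subsubsection{}\label{thm:realn}\thm
Let $0\le n\le\infty$, and let $\B$ have finite products. A functor $\phi\colon\B\to\D$ is of the form $q\colon\B\to\widehat\B$ for a $\wedgeq$-fibration with $(n,1)$-categorical fibers if and only if $\phi$ is admissible and $\D$ is an $(n+1,1)$-category.
\pf
We have proved that the conditions are necessary. Conversely, let $F=y\phi\colon\B\to\Psh(\D)$, so that $\im F\simeq\D$. Let $\fC^A$ consist of the $(n-1)$-truncated morphisms into $FA$ (all morphisms if $n=\infty$). These form an $(n,1)$-category, and they are closed under pullbacks and fiber products. They include the diagonals because each $FA$ is $n$-truncated. Now apply Lemma~\ref{lem:slices}.
\qed

\section{The need for equality in higher dimensions}\label{sec:counter}
The proof of Theorem~\ref{thm:A} rests on Lemma~\ref{lem:swap}, which says that transports in different variables commute. That lemma has two proofs, using the naturality of either transport. One dimension higher, the two proofs become two homotopies, which need not agree. The following construction makes them disagree.

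\subsection{Two incompatible extensions}

\subsubsection{}\label{defn:counter}\defn
Let $\B$ be the category of finitely generated free abelian groups. For a functor $F$ from $\B$ to pointed simply connected spaces, let $\int F\to\B$ be the left fibration with fibers $F(V)$. The base points give a section $s\colon\B\to\int F$, and
\[
\Map(sV,sV')\simeq\Hom(V,V')\times\Omega F(V').
\]
So $s$ is essentially surjective and full. It is admissible if $F$ preserves finite products.

Let $K(V)$ be the Eilenberg--Mac\,Lane space $K(V,2)$. Put $\D=\int K$ and $\mathbf E=\int(K\vee K)$. The two wedge inclusions give functors $j_1,j_2\colon\D\to\mathbf E$ under $\B$. Let $\mathbf G$ be the $(2,1)$-category either of 1-types or of pointed 1-types, and define
\[
P\colon\mathbf E^\op\to\Cat_\infty,\qquad P(z)=\Fun\bigl(\Map_{\mathbf E}(s0,z),\mathbf G\bigr).
\]
Let $\fC$ be the fibration over $\B$ classified by $Ps$. Since $K$ preserves finite products, $Pj_1$ and $Pj_2$ are two extensions of $\fC$ with base $\D$.

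\subsubsection{}\label{thm:C}\thm
For either choice of $\mathbf G$, $\fC$ is a $\wedge$-fibration with $(2,1)$-categorical fibers and all cocartesian lifts, and it has no terminal extension. For 1-types, all cocartesian morphisms satisfy Frobenius reciprocity. For pointed 1-types, the cocartesian morphisms with fiberwise terminal domain are stable along all morphisms.
\pf
Products in the fibers are pointwise. Each $f^*$ has a left adjoint, given by colimits over the homotopy fibers of a map of spaces. For 1-types, taking the product with a fixed object preserves colimits, which gives Frobenius reciprocity. For pointed 1-types, $\top_V$ is also initial in its fiber. So the cocartesian morphisms out of $\top_V$ are exactly the morphisms $\top_V\to\top_{V'}$, and these are stable.

We show that no extension $P'\colon\D'^{\,\op}\to\Cat_\infty$ receives morphisms $\phi_1,\phi_2\colon\D\to\D'$ from both $Pj_1$ and $Pj_2$. Suppose that one does. For an object $z$ of an $\infty$-category $\mathbf X$, write $\pi_k(\mathbf X,z)$ for the homotopy groups at $z$ of the maximal $\infty$-groupoid $\mathbf X^\simeq$.

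We have $\pi_2(\D,sV)=\pi_2K(V)=V$. Let $x=1\in\pi_2(\D,s\mathbb Z)$. Composing with the projections shows that $x\times\id$ and $\id\times x$ are the standard basis $e_1,e_2$ of $\pi_2(\D,s\mathbb Z^2)$. The functors $\phi_i$ agree on $\B$ and preserve products, so
\[
\phi_1e_1=\phi_1x\times\id,\qquad\phi_2e_2=\id\times\phi_2x.
\]
These two classes are the restrictions to the axes of the map
\[
S^2\times S^2\xrightarrow{(\phi_1x,\,\phi_2x)}\D'^{\,\simeq}\times\D'^{\,\simeq}\xrightarrow{\ \times\ }\D'^{\,\simeq}.
\]
Their Whitehead product therefore vanishes.

Let $N=K(\mathbb Z^2)\vee K(\mathbb Z^2)$ be the fiber of $\mathbf E$ over $\mathbb Z^2$, and let $w=[j_1e_1,j_2e_2]\in\pi_3N$. Since $P'\phi_i\simeq Pj_i$ under $\B$, applying $P'$ shows that $w$ is in the kernel of
\[
P_*\colon\pi_3N\to\pi_3(\Cat_\infty,\fC^{\mathbb Z^2}).
\]
We obtain a contradiction by showing that $w\ne0$ and that $P_*$ is injective.

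If $w=0$, then $(j_1e_1,j_2e_2)\colon S^2\vee S^2\to N$ extends to $S^2\times S^2$. Let $c_i\in H^2(N;\mathbb Z)$ be the $i$th coordinate class of the $i$th wedge summand. Then $c_1c_2=0$. But $c_1$ and $c_2$ pull back to the two standard generators of $H^2(S^2\times S^2;\mathbb Z)$, whose product is nonzero. So $w\neq0$.

For $z\in N$, the space $\Map_{\mathbf E}(s0,z)$ is the space of paths in $N$ from the base point to $z$. So, up to sign, $P_*$ is the effect on $\pi_2$ of the action of $\Omega N$ on $\Fun(\Omega N,\mathbf G)$ by translation. Evaluating this action at a functor $R$, and then at the constant loop $*$, gives the map $R\colon\Omega N\to\mathbf G^\simeq$. It therefore suffices to find one $R$ which is injective on $\pi_2$.

Let $R(\omega)$ be the 1-truncation of the space of paths from $*$ to $\omega$ in $\Omega N$, with a disjoint base point added in the pointed case. Consider the fibration over $\Omega N$ with these fibers, based at the constant path. Its connecting homomorphism $\pi_2\Omega N\to\pi_1R(*)$ is an isomorphism, by comparison with the path fibration. This homomorphism factors through $\pi_2$ of the classifying map $R$, so $R$ is injective on $\pi_2$.
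\qed

\subsubsection{}\cor
Let $0\le n\le\infty$. Terminal extensions exist for all fibrations with ordinary base and $(n,1)$-categorical fibers if and only if $n\le1$.
\pf
Combine Proposition~\ref{prop:ordinary} and Theorem~\ref{thm:C}.
\qed

\section{Model categories}\label{sec:model}
We now return to the motivating example. Let $\M$ be a model category, which as in \cite{Hel} need only have finite limits and colimits. Let $\Mf$ be its category of fibrant objects, and $\gamma\colon\M\to L\M$ its localization, as an $\infty$-category, at the weak equivalences.

We use the following facts from \cite[Proposition~7.5.6, Theorem~7.5.18 and Corollary~7.6.13]{Cis}. The $\infty$-category $L\M$ has finite limits, and the restriction of $\gamma$ to $\Mf$ preserves finite products. For fibrant $A$, the canonical functor $L(\M/A)\to L\M/\gamma A$ is an equivalence.

\subsection{The homotopy $\infty$-category}

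\subsubsection{}\defn
Let $\LF(\Mf)$ be the cocartesian fibration over $\Mf$ classified by $A\mapsto L(\M/A)$, with morphisms acting by composition. The canonical functors above are natural in $A$. So $\LF(\Mf)$ is the pullback along $\gamma$ of the codomain fibration of $L\M$, and in particular it is a fibration.

The fibration $h_1\LF(\Mf)$ is the restriction $\HoF(\Mf)$ of Helfer's $\HoF(\M)$ to $\Mf$; see \cite[Proposition~4.3.3]{Cag} and \cite[\S11]{Hel}.

\subsubsection{}\thm
$\LF(\Mf)$ is a $\wedgeq$-fibration, and the base of its terminal extension is $\im(\gamma|_{\Mf})$. The full subcategory of this base on the cofibrant-fibrant objects is equivalent to $L\M$. For each $n\geq0$, the fibration $h_n\LF(\Mf)$ yields $h_{n+1}L\M$ in the same way.
\pf
The first claim is Lemma~\ref{lem:slices}. The homotopy category of $L\M$ is $\mathrm{Ho}(\M)$. So every object of $L\M$ is equivalent to a cofibrant-fibrant one, and every morphism between these is homotopic to one from $\M$. This gives the second claim. The third follows from Corollary~\ref{cor:trunc}(iii).
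\qed

\smallskip
For $n=1$, this identifies Helfer's 2-category on all fibrant objects, whereas \cite[\S15]{Hel} identifies it on the cofibrant-fibrant ones. The 2-cells $f\To g$ are the homotopy classes of paths from $\gamma f$ to $\gamma g$.

\subsection{Non-fibrant objects}
Helfer remarks that the restriction to $\Mf$ appears to be needed for his axioms. We confirm this, and show that Theorem~\ref{thm:A} nevertheless gives a 2-category on all of $\M$.

Up to equivalence, we may take the objects of the fiber of $\HoF(\M)$ over $A$ to be the fibrations $S\to A$ of $\M$. By \cite[Propositions~12.5 and~13.1]{Hel}, $\HoF(\M)$ is a $\wedge$-fibration, whose cartesian lifts and fiberwise products are computed by pullbacks in $\M$. Moreover, a commutative square between two such objects represents a cocartesian morphism exactly when it is a weak equivalence on domains.

\subsubsection{}\exm
Let $\M=\mathbf{Top}/[0,1]$. Let $A$ be the cone on two points, mapped to $[0,1]$ by height with the apex over $1$, and let $Y=\{0\}$. The product $A\times A$ in $\M$ is the cone on four points. So $\Delta_A$ is a weak equivalence, and $\top_A\to\top_{A\times A}$ is cocartesian.

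But $\id_Y\times\Delta_A$ is a map from two points to four points, so $\top_{Y\times A}\to\top_{Y\times A\times A}$ is not cocartesian. Hence stability fails, and $\HoF(\M)$ is not a $\wedgeq$-fibration.

\subsubsection{}\prop
For every model category $\M$, $\bT(\HoF(\M))$ is a 2-category structure with finite products on the whole of $\M$. Its full sub-2-category on $\Mf$ is Helfer's.
\pf
The first claim is Proposition~\ref{prop:T}. Let $A$ be fibrant, with path object $A\to A^I\to A\times A$. The first projection $A^I\to A$ is a trivial fibration. For any object $Y$ and any fibration $S\to Y\times A$, the morphism $S\to S\times_AA^I$ is thus a section of a trivial fibration, and so a weak equivalence. Hence $A^I$ is an equality object for $A$ in $\HoF(\M)$.

Restricting transports to fibrant parameters $Y$ gives a 2-functor from the full sub-2-category on $\Mf$ to $\bT(\HoF(\Mf))$. It commutes with the bijections $\theta\mapsto e_\theta$ of Proposition~\ref{prop:leibniz}, so it is an isomorphism. Now apply Corollary~\ref{cor:helfer}.
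\qed

\subsection{Realization by homotopies}
Finally, we show that $\fC$-homotopies can always be realized in a model category. This also gives a strict form of Theorem~\ref{thm:B} in which, as in \cite{Hel}, the underlying category is unchanged.

\subsubsection{}\thm
Let $\fC\colon\bC\to\B$ be a $\wedgeq$-fibration whose base is an ordinary category.
\begin{enumerate}
\item[(i)] There are a simplicial model category $\M$ and a morphism of $\wedgeq$-fibrations $\fC\to\LF(\Mf)$ which is fully faithful on fibers. If $\fC$ is ordinary, the composite $\fC\to\HoF(\Mf)$ is also fully faithful on fibers.
\item[(ii)] $\B$ is the underlying category of a category $\underline\B$ enriched in Kan complexes, in which the finite products of $\B$ are strict enriched products, and whose coherent nerve is equivalent to $\widehat\B$ under $\B$.
\end{enumerate}
\pf
Let $\mathbf A$ be the category of finite-product-preserving functors from $\B$ to simplicial sets. With objectwise weak equivalences and fibrations, it is a combinatorial simplicial model category. By the rigidification theorem of Badzioch and Bergner, in the form \cite[Proposition~5.5.9.1 and Corollary~5.5.9.3]{HTT}, it presents the $\infty$-category of finite-product-preserving functors from $\B$ to spaces.

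By Proposition~\ref{prop:key}(i), $S\mapsto(A\mapsto H\top_A(S))$ is a functor from $\bC^\op$ to this $\infty$-category. It is therefore represented by a simplicial functor $G\colon\mathfrak C[\bC^\op]\to\mathbf A$, where $\mathfrak C$ is left adjoint to the coherent nerve. We may take $G$ to be fibrant in the injective model structure \cite[Proposition~A.3.3.2]{HTT}.

Let $\M$ be the injective model category of simplicial functors from $\mathfrak C[\bC^\op]$ to simplicial sets. It presents $\Psh(\bC)$ \cite[Proposition~4.2.4.4]{HTT}, and all its objects are cofibrant. Put $FA=G(-)(A)$. Evaluation at $A$ is a simplicial right Quillen functor on $\mathbf A$, so it preserves injectively fibrant diagrams. Thus $F$ is a finite-product-preserving functor $\B\to\Mf$ which represents $A\mapsto H\top_A$.

Claim (i) now follows from Proposition~\ref{prop:key} and the fact that $H$ inverts each $\rho_A$. If $\fC$ is ordinary, the mapping spaces in its fibers are discrete, so full faithfulness is retained after applying $h_1$.

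For (ii), define an $n$-simplex of $\underline\B(X,A)$ to consist of morphisms $f_0,\dots,f_n\colon X\to A$ and an $n$-simplex of the Kan complex $\Map_\M(FX,FA)$ with vertices $Ff_0,\dots,Ff_n$. Composition is componentwise. The underlying category is $\B$, and $\underline\B(X,-)$ preserves finite products because $F$ does.

Let $Z\subseteq\Map_\M(FX,FA)$ consist of the simplices all of whose vertices have the form $Ff$. It is a Kan complex, and the projection $\underline\B(X,A)\to Z$ is a trivial Kan fibration. By Proposition~\ref{prop:key}(ii), $Z$ meets every component, so its inclusion is an equivalence. Hence the coherent nerve of $\underline\B$ is equivalent, under $\B$, to the full subcategory of $\Psh(\bC)$ on the objects $H\top_A$. This is $\widehat\B$.
\qed

\end{document}
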